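\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{dfn}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Ql}{\mathbb{Q}_{\ell}}
\newcommand{\Kb}{\overline{K}}
\newcommand{\Xb}{\overline{X}}
\newcommand{\fB}{\mathfrak{B}}
\newcommand{\cE}{\mathcal{E}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GL}{GL}

\title[Cohomological Shafarevich conjecture for polycurves]{The cohomological Shafarevich conjecture for hyperbolic polycurves}
\author{Claude}
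\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that, over a finitely generated field of characteristic $0$, only finitely many proper hyperbolic polycurves with a given Euler--Poincar\'e characteristic have $\ell$-adic cohomology unramified over a given model of the field. Nagamachi and Takamatsu obtained this finiteness under the stronger hypothesis of good reduction. In dimension $n$ it is enough to impose our condition on the semisimplifications of $H^{n-1}$ and $H^{n}$, and we determine all the sets of degrees which suffice. For hyperbolic polycurves which need not be proper, we determine all the fiber types for which unramified cohomology implies finiteness. The proofs rest on a criterion of N\'eron--Ogg--Shafarevich type for families of curves over a base with nonzero Euler--Poincar\'e characteristic.
\end{abstract}

\maketitle

\setcounter{section}{-1}

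\section{Introduction}

Faltings proved that, over a number field, only finitely many proper smooth curves of a given genus $g\geq 2$ have good reduction outside a given finite set of places. His proof needs less than good reduction: it suffices that the first $\ell$-adic cohomology group be unramified outside that set. Nagamachi and Takamatsu \cite[Theorems 0.1 and 3.4]{NT} extended the statement about good reduction to proper hyperbolic polycurves. These are the total spaces of towers
\[
X=X_{n}\to X_{n-1}\to\cdots\to X_{1}\to X_{0}=\Spec F
\]
of proper smooth families of curves of genus at least $2$ (cf.\ Definition \ref{poly}). Here we extend the statement about cohomology.

\begin{thm}[cf.\ Theorem \ref{proper} and Proposition \ref{degrees}]\label{A}
Fix a number field $F$, a finite set $S$ of finite places of $F$, a prime number $\ell$, and integers $n\geq 1$ and $\chi$. Up to isomorphism, only finitely many varieties $X$ over $F$ satisfy the following conditions:
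\begin{itemize}
\item $X_{\overline F}$ is a proper hyperbolic polycurve of dimension $n$ with Euler--Poincar\'e characteristic $\chi$.
\item The semisimplification of $H^{i}(X_{\overline F},\Ql)$ is unramified outside $S$ for $i\in\{n-1,n\}$.
\end{itemize}
Moreover, for $n\geq2$, the set $\{n-1,n\}$ can be replaced by a set $J$ of degrees (for all $F,S,\ell,\chi$) if and only if $J$ contains $n$ and at least one of $n-1$, $n+1$.
\end{thm}

We prove the finiteness over every finitely generated field of characteristic $0$. It contains the theorem of \cite{NT}, by smooth and proper base change. It also implies that the zeta function determines a proper hyperbolic polycurve up to finitely many possibilities (Corollary \ref{zeta}).

One can ask the same question when the fibers of $X_{i}\to X_{i-1}$ are hyperbolic curves of genus $g_{i}$ with $r_{i}$ punctures. The answer depends on the type $\tau=((g_{i},r_{i}))_{1\leq i\leq n}$.

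\begin{thm}[cf.\ Theorem \ref{towers} and Proposition \ref{types}]\label{B}
The following conditions on $\tau$ are equivalent:
\begin{enumerate}
\item For all $F$, $S$ and $\ell$, there are only finitely many isomorphism classes of hyperbolic polycurves $X$ of type $\tau$ over $F$ such that $H^{*}(X_{\overline F},\Ql)$ is unramified outside $S$.
\item For every $i$, either $g_{i}\geq2$ or $(g_{i},r_{i})\in\{(0,3),(1,1)\}$.
\end{enumerate}
\end{thm}

The proof in \cite{NT} constructs an integral model of the whole tower by means of Nagamachi's good reduction criterion \cite{Nag}, which involves the fundamental group. Under our hypothesis such a model need not exist, even for $n=1$. Furthermore, the Jacobians of the fibers need not contribute to $H^{1}(X_{\overline F},\Ql)$. The following criterion detects their reduction in the total cohomology.

\begin{thm}[cf.\ Theorem \ref{NOS} and Proposition \ref{wild}]\label{Cthm}
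Let $R$ be a discrete valuation ring with fraction field $K$ of characteristic $0$ and residual characteristic $p\neq\ell$. Let $\fB$ be a proper smooth $R$-scheme with geometrically connected fibers, whose generic fiber $B$ has nonzero Euler--Poincar\'e characteristic. Let $X\to B$ be a proper hyperbolic curve of genus $g$, and assume that $p=0$ or $p>2g+1$. Then $H^{*}(X_{\Kb},\Ql)$ is unramified if and only if the Jacobian of the generic fiber of $X\to B$ has good reduction at the generic point of the special fiber of $\fB$. For every prime $p\geq5$, this equivalence fails for some family with $p=2g+1$.
\end{thm}

The examples with $p=2g+1$ also show that the hypothesis on residual characteristics in the extension theorem \cite[Theorem 0.2]{NT} cannot be removed.

Before \cite{NT}, Javanpeykar \cite{Jav} had studied the Shafarevich conjecture for surfaces fibered smoothly over a curve. Cohomological versions of the conjecture were proved for K3 surfaces by Takamatsu \cite{Tak} and, under an assumption on automorphisms, for hyper-K\"ahler varieties by Fu, Li, Takamatsu and Zou \cite{FLTZ}. We borrow from \cite{NT} the plan of the induction, in which one fixes $X_{n-1}$ and applies Faltings's theorem over its function field. Lemma \ref{twist} is a variant of a familiar specialization argument; compare \cite[Section 3]{Nag}, and see \cite[Proposition 4.1]{LZ} and \cite{Pet} for related results on extending local systems. Our contribution at this point is to combine it with the nonvanishing of the Euler--Poincar\'e characteristic.

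The paper is arranged as follows. Section \ref{sheaves} compares the ramification of a lisse sheaf with that of its cohomology. Section \ref{families} applies this comparison to families of curves. The finiteness theorems are proved in Section \ref{global}, and the examples showing that they are sharp are constructed in Section \ref{examples}. Section \ref{application} contains the application to zeta functions.

\section{Lisse sheaves over discrete valuation rings}\label{sheaves}

In this section, we show that the cohomology of a lisse sheaf detects its ramification along the special fiber (Theorem \ref{key}). Let $R$ be a discrete valuation ring with fraction field $K$ of characteristic $0$, residual characteristic $p\geq0$ and uniformizer $\varpi$. Let $\ell\neq p$ be a prime number. We write $G_{L}$ for the absolute Galois group of a field $L$.

\begin{dfn}\label{gooddef}
\begin{enumerate}
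\item A scheme over a base $T$ is \emph{good} if it is the complement of a relative normal crossing divisor, possibly empty, in a proper smooth $T$-scheme with geometrically connected fibers.
\item Let $L$ be a field with a discrete valuation of residual characteristic different from $\ell$. A continuous finite-dimensional $\Ql$-representation of $G_{L}$ is \emph{weakly unramified} if its semisimplification as a representation of $G_{L}$ is unramified.
\end{enumerate}
\end{dfn}

Weakly unramified representations are stable under subquotients, extensions and Tate twists, and inertia acts unipotently on them.

Let $\fB$ be a good $R$-scheme, $B$ its generic fiber, and $\xi$ the generic point of its special fiber. Put $\chi(B)=\sum(-1)^{i}\dim H^{i}(B_{\Kb},\Ql)$. We use three standard facts.

\begin{prop}\label{facts}
\begin{enumerate}
\item A finite \'etale covering of $B$, or a lisse $\Ql$-sheaf on $B$, which is unramified at $\xi$ extends to $\fB$.
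\item If $V$ is a lisse $\Ql$-sheaf on $\fB$, then its direct images of all degrees on $\Spec R$ are lisse and commute with base change. In particular, $H^{*}(B_{\Kb},V)$ is unramified.
\item If $V$ is a lisse $\Ql$-sheaf on $B_{\Kb}$, then
\[
\sum(-1)^{i}\dim H^{i}(B_{\Kb},V)=\chi(B)\operatorname{rank}V.
\]
\end{enumerate}
\end{prop}

\begin{proof}
Assertion 1 is the Zariski--Nagata purity theorem. In assertion 2, $V$ is tame along the boundary divisor by Abhyankar's lemma, because $K$ has characteristic $0$. The assertion is then contained in \cite[Th.\ finitude, Appendice]{SGA}; see also \cite[4.7]{Katz}. Assertion 3 reduces to the case of the field $\C$, where it holds because $B(\C)$ has the homotopy type of a finite CW complex.
\end{proof}

Extend the valuation of $O_{\fB,\xi}$ to an algebraic closure of $K(B)$. This defines inertia groups $I_{\xi}\subset G_{K(B)}$ and $I\subset G_{K}$. Since $\varpi$ is also a uniformizer at $\xi$, the homomorphism $I_{\xi}\to I$ induces an isomorphism between the tame quotients. Put $\Pi=\pi_{1}(B)$ and $\Delta=\pi_{1}(B_{\Kb})$, and write $\bar x\in G_{K}$ for the image of $x\in\Pi$.

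We identify a lisse $\Ql$-sheaf $V$ on $B$ with a representation $\rho\colon\Pi\to\GL(V)$. We call $V$ \emph{tame at $\xi$} if the wild inertia subgroup of $I_{\xi}$ acts trivially on it. Put
\[
H=H^{*}(B_{\Kb},V),\qquad \cE=\End_{\Delta}(V).
\]
Functoriality gives an algebra homomorphism $\theta\colon\cE\to\End_{\Ql}(H)$, which satisfies
\begin{equation}\label{equiv}
\theta(\rho(x)a\rho(x)^{-1})=\bar x\,\theta(a)\,\bar x^{-1}\qquad(x\in\Pi,\ a\in\cE).
\end{equation}

\begin{lem}\label{twist}
Assume that $V$ is tame at $\xi$. Then there is a homomorphism $u\colon I\to\cE^{\times}$ with image $\rho(I_{\xi})$ such that every $\sigma\in I$ acts on $H$ as $\theta(u(\sigma))$.
\end{lem}

\begin{proof}
We may replace $R$ by its strict henselization, so that $G_{K}=I$.

We first show that $\rho(I_{\xi})$ is central in $\rho(\Pi)$. Let $G$ be a finite quotient of the profinite group $\rho(\Pi)$, and $Y\to B$ the corresponding connected Galois covering. The image of $I_{\xi}$ in $G$ is cyclic, of an order $e$ invertible in $R$. Put $R'=R[\varpi^{1/e}]$, and let $Y'$ be a connected component of $Y\otimes_{R}R'$. By Abhyankar's lemma and Proposition \ref{facts}.1, $Y'$ extends to a connected finite \'etale covering $q\colon\mathfrak{Y}\to\fB_{R'}$. As $R'$ is strictly henselian, Proposition \ref{facts}.2 for $q_{*}\Ql$ in degree $0$ shows that the special fiber of $\mathfrak{Y}$ is connected. It is smooth, hence irreducible. Thus the valuation at $\xi$ has only one extension to the function field of $Y'$, and hence to that of $Y$. In other words, $G$ is the decomposition group at $\xi$. The decomposition group acts on the tame inertia group through its action on the $e$-th roots of unity in the residue field, and this action is trivial. This proves the centrality.

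Since $V$ is tame at $\xi$, there is a continuous homomorphism $u\colon I\to\rho(I_{\xi})$ whose composite with $I_{\xi}\to I$ is $\rho|_{I_{\xi}}$. By the centrality, $u$ takes values in $\cE^{\times}$, and
\[
\rho'(x)=\rho(x)\,u(\bar x)^{-1}
\]
is a representation of $\Pi$. The corresponding sheaf $V'$ is unramified at $\xi$. Hence $I$ acts trivially on $H^{*}(B_{\Kb},V')$, by assertions 1 and 2 of Proposition \ref{facts}. The sheaves $V$ and $V'$ have the same pullback to $B_{\Kb}$, and the two actions of $\sigma\in I$ on this pullback differ by the automorphism $u(\sigma)$. Therefore $\sigma$ acts on $H$ as $\theta(u(\sigma))$.
\end{proof}

\begin{thm}\label{key}
Assume that $\chi(B)\neq0$ and that $V$ is tame at $\xi$.
\begin{enumerate}
\item If $I$ acts unipotently on $H$, then $I_{\xi}$ acts unipotently on $V$.
\item If $V$ is semisimple as a representation of $\Delta$ and $H$ is unramified, then $V$ is unramified at $\xi$.
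\item If $V$ is semisimple as a representation of $\Pi$ and $H$ is weakly unramified, then $V$ is unramified at $\xi$.
\end{enumerate}
\end{thm}

\begin{proof}
By Proposition \ref{facts}.3, every nonzero lisse sheaf on $B_{\Kb}$ has nonzero cohomology. Let $u$ be as in Lemma \ref{twist}.

For assertion 1, let $\sigma\in I$. On $B_{\Kb}$ we have the Fitting decomposition $V=V_{1}\oplus V_{2}$, where $u(\sigma)-1$ is nilpotent on $V_{1}$ and invertible on $V_{2}$. Then $\sigma-1$ is both nilpotent and invertible on $H^{*}(B_{\Kb},V_{2})$. Hence $V_{2}=0$.

Under the hypotheses of assertion 2 or 3, $V$ is semisimple as a representation of the normal subgroup $\Delta$ of $\Pi$. A nonzero element of $\cE$ is therefore a split surjection onto a nonzero sheaf, followed by a split injection. It induces a nonzero map on cohomology. Thus $\theta$ is injective, and assertion 2 follows from Lemma \ref{twist}.

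For assertion 3, fix a composition series of the $G_{K}$-module $H$. Let $N$ be the group of all $a\in\cE^{\times}\cap\rho(\Pi)$ such that $\theta(a)$ preserves this series and is the identity on its successive quotients. The group $N$ contains $\rho(I_{\xi})$ by Lemma \ref{twist}, and it is normal in $\rho(\Pi)$ by \eqref{equiv}. Its elements are unipotent, because $\theta$ is injective. By Kolchin's theorem, $N$ has a nonzero fixed vector in each irreducible $\Pi$-submodule of $V$. By normality it acts trivially on that submodule. Hence $N$ is trivial.
\end{proof}

\section{A criterion of N\'eron--Ogg--Shafarevich type for families of hyperbolic curves}\label{families}

In this section, we apply Theorem \ref{key} to the first cohomology of the fibers of a family of curves. Our terminology follows \cite{Nag} and \cite{NT}.

\begin{dfn}\label{poly}
Let $T$ be a scheme.
\begin{enumerate}
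\item Let $2g-2+r>0$. A \emph{hyperbolic curve of type $(g,r)$} over $T$ is a $T$-scheme $X=\Xb\setminus D$, where $\Xb\to T$ is a proper smooth curve with geometrically connected fibers of genus $g$, and $D\subset\Xb$ is a divisor which is finite \'etale of degree $r$ over $T$.
\item A \emph{hyperbolic polycurve of type $((g_{i},r_{i}))_{1\leq i\leq n}$} over $T$ is a $T$-scheme $X$ which admits a factorization
\[
X=X_{n}\to X_{n-1}\to\cdots\to X_{0}=T
\]
in which $X_{i}\to X_{i-1}$ is a hyperbolic curve of type $(g_{i},r_{i})$. Such a factorization is called a \emph{sequence of parametrizing morphisms}.
\end{enumerate}
\end{dfn}

A hyperbolic polycurve $X$ over a field of characteristic $0$ satisfies
\[
\chi(X)=\prod_{i}(2-2g_{i}-r_{i})\neq0.
\]
It is proper exactly when all the $r_{i}$ vanish, and in that case it is projective.

\begin{lem}\label{inj}
Let $B$ be a smooth variety over a field $K$ of characteristic $0$, and $f\colon X\to B$ a hyperbolic curve. Then $f^{*}\colon H^{*}(B_{\Kb},\Ql)\to H^{*}(X_{\Kb},\Ql)$ is injective.
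\end{lem}

\begin{proof}
Write $\bar f\colon\Xb\to B$ for the compactification and $i\colon D\to\Xb$ for the inclusion. Put $c=c_{1}(\omega_{\Xb/B}(D))$. The residue map trivializes $i^{*}\omega_{\Xb/B}(D)$, so $i^{*}c=0$. If $f^{*}a=0$, the Gysin sequence gives $\bar f^{*}a=i_{*}b$ for some $b$. The projection formula then yields
\[
(2g-2+r)\,a=\bar f_{*}(c\cup\bar f^{*}a)=\bar f_{*}i_{*}(i^{*}c\cup b)=0.\qedhere
\]
\end{proof}

\begin{thm}\label{NOS}
Let $R,K,p,\ell,\fB,B,\xi$ be as in Section \ref{sheaves}, with $\chi(B)\neq0$. Let $f\colon X=\Xb\setminus D\to B$ be a hyperbolic curve of type $(g,r)$, and $A$ the Jacobian of the generic fiber of $\bar f\colon\Xb\to B$. Assume that $p=0$ or $p>\max\{2g+1,r\}$.
\begin{enumerate}
\item If $r=0$, then $H^{*}(X_{\Kb},\Ql)$ is unramified if and only if $A$ has good reduction at $\xi$.
\item If $K$ is finitely generated over $\Q$ and $H^{*}(X_{\Kb},\Ql)$ is weakly unramified, then $A$ has good reduction at $\xi$ and the covering $D\to B$ is unramified at $\xi$.
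\end{enumerate}
\end{thm}

\begin{proof}
Put $V=R^{1}f_{*}\Ql$ and $W=R^{1}\bar f_{*}\Ql$. Let $Q$ be the kernel of the trace map $d_{*}\Ql(-1)\to\Ql(-1)$, where $d\colon D\to B$ is the projection. There is an exact sequence of lisse sheaves
\begin{equation}\label{WVQ}
0\to W\to V\to Q\to0.
\end{equation}
By the criterion of N\'eron--Ogg--Shafarevich \cite[7.4, Theorem 5]{BLR}, $A$ has good reduction at $\xi$ if and only if $W$ is unramified at $\xi$. The covering $d$ is unramified at $\xi$ if and only if $Q$ is.

We claim that $V$ is tame at $\xi$. We may assume that $p>0$. Let $P\subset I_{\xi}$ be the wild inertia subgroup, which is a pro-$p$ group. Choose a prime $m\geq3$ which generates $(\Z/p)^{\times}$. As $2g<p-1$, the order of $\GL_{2g}(\F_{m})$ is prime to $p$, so $P$ acts trivially on $A[m]$. By Raynaud's criterion \cite[Expos\'e IX, 3.5 and 4.7]{SGA7}, the subgroup of $I_{\xi}$ fixing $A[m]$ acts unipotently on $W$. Moreover, $P$ acts trivially on $Q$, because $p>r$. Hence the image of $P$ in $\GL(V)$ is a compact group of unipotent elements, and so a pro-$\ell$ group. It is therefore trivial, which proves the claim.

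Suppose that $r=0$. Cup product with $c_{1}(\omega_{X/B})/(2g-2)$ provides splittings of $\Ql\to Rf_{*}\Ql$ and of the trace map $Rf_{*}\Ql\to\Ql(-1)[-2]$. Hence
\[
H^{i}(X_{\Kb},\Ql)\cong H^{i}(B_{\Kb},\Ql)\oplus H^{i-1}(B_{\Kb},W)\oplus H^{i-2}(B_{\Kb},\Ql)(-1)
\]
as $G_{K}$-modules. The sheaf $W$ is semisimple on $B_{\Kb}$ by \cite[4.2.6]{Del}. Assertion 1 now follows from Theorem \ref{key}.2 and Proposition \ref{facts}.

We turn to assertion 2. We have $R^{0}f_{*}\Ql=\Ql$, and $R^{2}f_{*}\Ql$ is $\Ql(-1)$ or $0$. The corresponding rows of the Leray spectral sequence of $f$ are unramified by Proposition \ref{facts}.2. The abutment is weakly unramified, so the remaining row $H^{*}(B_{\Kb},V)$ is weakly unramified as well. By Theorem \ref{key}.1, $I_{\xi}$ acts unipotently on $V$. It acts on $Q$ through a finite group, and hence trivially. Thus $d$ is unramified at $\xi$, and $H^{*}(B_{\Kb},Q)$ is unramified by Proposition \ref{facts}. The long exact sequence of \eqref{WVQ} now shows that $H^{*}(B_{\Kb},W)$ is weakly unramified. Since $K(B)$ is finitely generated over $\Q$, the rational Tate module of $A$ is a semisimple $G_{K(B)}$-module by Faltings's theorem \cite[Chapter VI]{FW}. Thus $W$ is a semisimple representation of $\Pi$. By Theorem \ref{key}.3, it is unramified at $\xi$.
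\end{proof}

\section{The cohomological Shafarevich conjecture for hyperbolic polycurves}\label{global}

In this section, we prove the finiteness assertions of Theorems \ref{A} and \ref{B}. We treat curves over a fixed base first, then towers of curves, and finally varieties whose tower is defined only over an algebraic closure.

From now on, $S$ denotes a normal integral scheme, flat and of finite type over $\Z$, with function field $K$. The statements of the introduction concern the case where this scheme is a nonempty open subscheme of $\Spec O_{F}[1/\ell]$.

\begin{dfn}\label{cohunr}
\begin{enumerate}
\item Let $J$ be a set of integers. A variety $X$ over $K$ is \emph{cohomologically unramified over $S$ in the degrees $J$} if, for every point $s\in S$ of codimension $1$, there is a prime $\ell$ invertible at $s$ such that $H^{i}(X_{\Kb},\Ql)$ is weakly unramified at $s$ for all $i\in J$. The prime $\ell$ may depend on $X$ and $s$. When $J$ is not mentioned, it is the set of all integers.
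\item A type $(g,r)$ is \emph{admissible} if $g\geq2$ or $(g,r)\in\{(0,3),(1,1)\}$.
\end{enumerate}
\end{dfn}

The first condition is preserved when $S$ is replaced by a dense open subscheme, or by its normalization in a finite extension of $K$.

We use the Hermite--Minkowski theorem in the following form: only finitely many extensions of $K$ of bounded degree are unramified at all the points of $S$ of codimension $1$. This follows from \cite{HH} and purity, after shrinking $S$.

\begin{prop}[Faltings]\label{faltings}
Let $(g,r)$ be admissible. Up to isomorphism, there are only finitely many hyperbolic curves $\overline C\setminus D$ of type $(g,r)$ over $K$ such that, at every point of $S$ of codimension $1$, the Jacobian of $\overline C$ has good reduction and $D$ is unramified.
\end{prop}

\begin{proof}
We may assume that $S$ is affine and smooth over $\Z$. By the Hermite--Minkowski theorem, one finite Galois extension $L/K$ splits all the divisors $D$. By \cite[VI, \S1, Theorem 2]{FW}, only finitely many principally polarized Jacobians occur. This settles the type $(1,1)$. If $g\geq2$, the Torelli theorem leaves finitely many curves $\overline C$. For each of them $\overline C(L)$ is finite, by the Mordell conjecture over finitely generated fields \cite[Chapter VI]{FW}, so there are finitely many $D$. Finally, the automorphism group of $(\PP^{1},\{0,1,\infty\})$ is the permutation group of the three points. A curve of type $(0,3)$ is therefore determined by the action of $\Gal(L/K)$ on $D(L)$.
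\end{proof}

\begin{prop}\label{relative}
Let $B$ be a smooth geometrically connected variety over $K$ with $\chi(B)\neq0$, and let $(g,r)$ be admissible. Up to $B$-isomorphism, there are only finitely many hyperbolic curves $X\to B$ of type $(g,r)$ such that the $K$-variety $X$ is cohomologically unramified over $S$.
\end{prop}

\begin{proof}
By resolution of singularities, $B$ is good over $K$. After shrinking $S$, we may assume that $S$ is regular, that $B$ extends to a good $S$-scheme $\fB$, and that all the primes not exceeding $\max\{2g+1,r\}$ are invertible on $S$. This shrinking depends only on $B$, $g$ and $r$. The scheme $\fB$ is regular, integral, flat and of finite type over $\Z$.

Let $X\to B$ be as in the statement. We check that its generic fiber satisfies the conditions of Proposition \ref{faltings} at every point $\xi\in\fB$ of codimension $1$. This is clear if $\xi\in B$. Otherwise $\xi$ is the generic point of the fiber over a point $s\in S$ of codimension $1$, and we apply Theorem \ref{NOS}.2 with $R=O_{S,s}$.

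Proposition \ref{faltings} for $\fB$ now shows that only finitely many generic fibers occur. The scheme of isomorphisms between two pairs $(\Xb,D)$ and $(\Xb{}',D')$ is finite over $B$ (cf.\ \cite{DM}, \cite{Knu}). As $B$ is normal, every isomorphism between the generic fibers extends over $B$.
\end{proof}

\begin{thm}\label{towers}
Let $\tau=((g_{i},r_{i}))_{1\leq i\leq n}$ be a sequence of admissible types. Up to isomorphism, there are only finitely many sequences of parametrizing morphisms
\[
X=X_{n}\to\cdots\to X_{0}=\Spec K
\]
of type $\tau$ such that $X$ is cohomologically unramified over $S$.
\end{thm}

\begin{proof}
We argue by induction on $n$, the case $n=0$ being trivial. By Lemma \ref{inj}, $X_{n-1}$ is cohomologically unramified over $S$. Hence there are finitely many possibilities for the sequence $X_{n-1}\to\cdots\to X_{0}$. For each of them we have $\chi(X_{n-1})\neq0$, and Proposition \ref{relative} leaves finitely many possibilities for $X_{n}\to X_{n-1}$.
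\end{proof}

\begin{lem}\label{descent}
Let $X$ be a projective variety over a field $L$ of characteristic $0$. Assume that $X_{\overline L}$ is a hyperbolic polycurve and that $G_{L}$ acts trivially on $\mathrm{NS}(X_{\overline L})\otimes\Q$. Then every sequence of parametrizing morphisms of $X_{\overline L}$ descends to $L$.
\end{lem}

\begin{proof}
Let $q_{i}\colon X_{\overline L}\to Y_{i}$ be the projections to the terms of the sequence. They satisfy $q_{i*}O=O$. Let $M_{i}$ be the pullback by $q_{i}$ of an ample line bundle. The curves contracted by $q_{i}$ are those of degree $0$ for $M_{i}$. For $\sigma\in G_{L}$, the bundles $M_{i}$ and ${}^{\sigma}M_{i}$ are numerically equivalent, so $q_{i}$ and ${}^{\sigma}q_{i}$ contract the same curves. By the rigidity lemma \cite[Proposition 1.14]{Deb}, there is a unique isomorphism $\phi_{\sigma}\colon{}^{\sigma}Y_{i}\to Y_{i}$ with $\phi_{\sigma}\circ{}^{\sigma}q_{i}=q_{i}$. Uniqueness shows that these isomorphisms form a descent datum compatible with the morphisms $Y_{i}\to Y_{i-1}$. The datum is continuous because $q_{i}$ is defined over a finite extension of $L$, and it is effective because $Y_{i}$ is projective.
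\end{proof}

\begin{thm}\label{proper}
Fix an integer $\chi$. Up to isomorphism, there are only finitely many varieties $X$ over $K$ with the following properties: $X_{\Kb}$ is a proper hyperbolic polycurve with Euler--Poincar\'e characteristic $\chi$, and $X$ is cohomologically unramified over $S$ in the degrees $\{n-1,n\}$ or in the degrees $\{n,n+1\}$, where $n=\dim X$.
\end{thm}

\begin{proof}
Since $|\chi|=\prod(2g_{i}-2)$, we may fix $n$ and the genera $g_{i}$ of a sequence of parametrizing morphisms of $X_{\Kb}$. The variety $X$ is projective, because $X_{\Kb}$ is. Apply the hard Lefschetz theorem to an ample class defined over $K$. Up to Tate twists, $H^{n-1}$ is isomorphic to $H^{n+1}$, and every $H^{i}$ embeds in $H^{n-1}$ or $H^{n}$. Hence $X$ is cohomologically unramified over $S$ in all degrees.

Let $K_{X}$ be the finite Galois extension of $K$ cut out by the action of $G_{K}$ on $\Lambda=\mathrm{NS}(X_{\Kb})\otimes\Q$. For every $\ell$, the representation $\Lambda\otimes\Ql$ is semisimple and embeds in $H^{2}(X_{\Kb},\Ql(1))$. Thus $K_{X}/K$ is unramified at all the points of $S$ of codimension $1$.

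On a proper curve of genus $g\geq2$, the total cohomology of a lisse sheaf of rank $m$ has dimension at most $(2g+2)m$. The Leray spectral sequences therefore give
\[
\dim\Lambda\leq\dim H^{*}(X_{\Kb},\Ql)\leq\prod_{i}(2g_{i}+2).
\]
By Minkowski's bound on the orders of finite groups of rational matrices of a given size, $[K_{X}:K]$ is bounded independently of $X$. By the Hermite--Minkowski theorem, all the fields $K_{X}$ lie in one finite Galois extension $L$ of $K$.

By Lemma \ref{descent}, $X_{L}$ is a hyperbolic polycurve of type $((g_{i},0))_{i}$ over $L$. Theorem \ref{towers}, applied to the normalization of $S$ in $L$, leaves finitely many possibilities for $X_{L}$. It remains to see that each of them has finitely many $K$-forms, that is, that $H^{1}(\Gal(L/K),\Aut_{L}(X_{L}))$ is finite. Embed $L$ in $\C$. Induction along the tower shows that every holomorphic map $\C\to X(\C)$ is constant. By Brody's theorem, the compact manifold $X(\C)$ is Kobayashi hyperbolic, so its automorphism group is finite (cf.\ \cite{Kob}). This completes the proof.
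\end{proof}

\begin{rem}
The proofs rest on Faltings's theorems and do not give a procedure for listing the varieties. In the non-proper case we assume that the sequence of parametrizing morphisms is defined over $K$, as in Definition \ref{poly}.
\end{rem}

\section{Necessity of the hypotheses}\label{examples}

In this section, we complete the proofs of Theorems \ref{A}, \ref{B} and \ref{Cthm} by constructing counterexamples. The following lemma serves to tell varieties apart.

\begin{lem}\label{distinct}
Let $(X_{t})$ be a collection of complex varieties. Assume that each $X_{t}$ has a finite \'etale covering, of degree bounded independently of $t$, which is a product of hyperbolic curves with a factor $C_{t}$. If the $C_{t}$ lie in infinitely many isomorphism classes, then so do the $X_{t}$.
\end{lem}

\begin{proof}
A complex variety has finitely many \'etale coverings of bounded degree. It is thus enough to show that a product $Z$ of hyperbolic curves determines the isomorphism classes of its factors. A morphism from $Z$ to a hyperbolic curve $C$ depends on at most one coordinate. Indeed, otherwise two coordinate curves through a general point would dominate $C$. Their fundamental groups would give two commuting subgroups of finite index in $\pi_{1}(C(\C))$, which is not virtually abelian. If $C$ is a factor in a second decomposition of $Z$, it follows that the identity of $C$ factors through one of the original factors. That factor is then isomorphic to $C$.
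\end{proof}

\begin{prop}\label{degrees}
Let $n\geq2$, and let $J_{0}$ be $\{n\}$ or $\{n-1,n+1\}$. There are infinitely many proper hyperbolic polycurves $X$ of dimension $n$ over $\Q$, pairwise non-isomorphic over $\overline\Q$ and with all $g_{i}=2$, such that $H^{i}(X_{\overline\Q},\Ql)$ is unramified outside $\{2,\ell\}$ for all $\ell$ and all $i\notin J_{0}$.
\end{prop}

\begin{proof}
We write $H^{*}(-)$ for geometric $\ell$-adic cohomology. For an integer $t\geq1$, consider the proper smooth curves over $\Q$ defined by
\begin{gather*}
E\colon w^{2}=x^{4}+1,\qquad C_{t}\colon y^{2}=(x^{4}+1)\,x(x-t),\\
P_{t}\colon w^{2}=x^{4}+1,\quad z^{2}=x(x-t).
\end{gather*}
The curves $E$ and $C_{1}$ have good reduction outside $2$. The $C_{t}$ lie in infinitely many geometric isomorphism classes, since five branch points are fixed and the sixth moves. The curve $P_{t}$ has the involutions
\[
\alpha(w,z)=(w,-z),\qquad\beta(w,z)=(-w,-z).
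\]
The involution $\beta$ acts freely with quotient $C_{t}$, and $\alpha$ induces the hyperelliptic involution of $C_{t}$, which we also denote by $\alpha$. Each $P_{t}$ has finitely many automorphisms, so the $P_{t}$ also lie in infinitely many geometric isomorphism classes. We have $H^{1}(P_{t})=H^{1}(E)\oplus H^{1}(C_{t})$. The pair $(\alpha,\beta)$ acts by $(1,-1)$ on the first summand and by $(-1,1)$ on the second.

For $m\geq1$, let $Y_{m}$ be the quotient of $P_{1}^{m}$ by the kernel of the product map $\langle\beta\rangle^{m}\to\langle\beta\rangle$. Let $Y_{0}$ consist of two rational points. In all cases $Y_{m}$ is an \'etale double covering of $C_{1}^{m}$; call its involution $\iota$. By the K\"unneth formula, the $\iota$-anti-invariant part of $H^{*}(Y_{m})$ is $H^{1}(E)^{\otimes m}$, placed in degree $m$.

For $k\geq1$, put
\[
X_{t}^{(k)}=(Y_{k-1}\times C_{t})/\langle(\iota,\alpha)\rangle.
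\]
This is a proper smooth curve of genus $2$ over $C_{1}^{k-1}$, and
\[
H^{*}(X_{t}^{(k)})=H^{*}(C_{1}^{k-1}\times\PP^{1})\oplus\bigl(H^{1}(E)^{\otimes(k-1)}\otimes H^{1}(C_{t})\bigr).
\]
The last summand lies in degree $k$. Hence the $X_{t}^{(n)}$ satisfy the ramification condition for $J_{0}=\{n\}$.

Next put
\[
X'_{t}=(Y_{n-2}\times P_{t}\times C_{1})/\langle(\iota,\alpha,1),\,(1,\beta,\alpha)\rangle.
\]
The group acts freely on $Y_{n-2}\times P_{t}$ with quotient $X_{t}^{(n-1)}$, so $X'_{t}$ is a proper smooth curve of genus $2$ over $X_{t}^{(n-1)}$. In the K\"unneth decomposition, the invariant part of the terms containing $H^{1}(C_{t})\subset H^{1}(P_{t})$ is
\[
H^{1}(E)^{\otimes(n-2)}\otimes H^{1}(C_{t})\otimes\bigl(H^{0}(C_{1})\oplus H^{2}(C_{1})\bigr).
\]
It lies in the degrees $n-1$ and $n+1$. All the other terms are sums of tensor products of $H^{1}(E)$, $H^{1}(C_{1})$ and $\Ql(-1)$. Hence the $X'_{t}$ satisfy the ramification condition for $J_{0}=\{n-1,n+1\}$.

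Finally, apply Lemma \ref{distinct} to the \'etale coverings $P_{1}^{n-1}\times C_{t}\to X_{t}^{(n)}$ and $P_{1}^{n-2}\times P_{t}\times C_{1}\to X'_{t}$.
\end{proof}

\begin{prop}\label{types}
Let $\tau$ be a sequence of types, one of which is not admissible. There are a finite set $\Sigma$ of primes and infinitely many hyperbolic polycurves $X$ of type $\tau$ over $\Q$, pairwise non-isomorphic over $\overline\Q$, such that $H^{*}(X_{\overline\Q},\Ql)$ is unramified outside $\Sigma\cup\{\ell\}$ for all $\ell$.
\end{prop}

\begin{proof}
We take products of curves in which only one factor varies. By the K\"unneth formula and Lemma \ref{distinct}, it is enough to treat a single type $(g,r)$.

If $g=0$ and $r\geq4$, take $\PP^{1}\setminus\{\infty,0,1,\dots,r-3,t\}$ for integers $t\geq r$. Cross-ratios show that these curves lie in infinitely many geometric isomorphism classes. Their first cohomology is $\Ql(-1)^{r-1}$.

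If $g=1$ and $r\geq2$, let $E$ be an elliptic curve over $\Q$ with $\Aut(E_{\overline\Q})=\{\pm1\}$ and a rational point $P$ of infinite order. Take $E\setminus\{0,tP,\dots,(r-1)tP\}$ for $t\geq1$. The sets of differences of the punctures show that these curves are pairwise non-isomorphic over $\overline\Q$. Their first cohomology is an extension of $\Ql(-1)^{r-1}$ by $H^{1}(E_{\overline\Q},\Ql)$, given by the Kummer classes of the points $itP$. These classes are unramified at every prime different from $\ell$ at which $E$ has good reduction.
\end{proof}

The special fiber in the last example is fibered in cuspidal curves, as are Raynaud's surfaces \cite{Ray}. The blow-up in the proof is Brieskorn's simultaneous resolution of a singularity of type $A_{p-1}$ \cite{Bri}.

\begin{prop}\label{wild}
Let $p\geq5$ be a prime and $g=(p-1)/2$. There exist a discrete valuation ring $R$ of residual characteristic $p$ whose fraction field $K$ is a number field, a proper hyperbolic curve $\fB$ over $R$, and a proper hyperbolic curve $X\to\fB_{K}$ of genus $g$ with the following properties:
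\begin{enumerate}
\item $X$ has a smooth projective model $\mathfrak{X}$ over $R$. In particular, $H^{*}(X_{\Kb},\Ql)$ is unramified for $\ell\neq p$.
\item The Jacobian of the generic fiber of $X\to\fB_{K}$ has bad reduction at the generic point $\xi$ of the special fiber of $\fB$.
\item $\mathfrak{X}$ is not a hyperbolic polycurve over $R$.
\end{enumerate}
\end{prop}

\begin{proof}
Lift an ordinary elliptic curve over $\F_{p}$ and enlarge the ground field. We obtain a ring $R$ as in the statement, containing a primitive $p$-th root of unity $\zeta$, and an elliptic curve $\mathfrak{E}$ over $R$ with a section $P$ which has order $p$ in both fibers. Let $O$ be the zero section, and $h$ a rational function on $\mathfrak{E}$ with divisor $2p(P-O)$. On the geometric special fiber, $2(P-O)$ is not principal, so $h$ is not a $p$-th power. There $dh/h$ is a nonzero regular differential, and hence has no zeros. It follows that the divisor $\{h=1\}$ is \'etale of degree $2p$ over $R$. The equation
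\[
s^{2}=1-h
\]
defines a double covering $\fB\to\mathfrak{E}$ branched exactly along this divisor. Thus $\fB$ is a proper smooth curve of genus $p+1$ over $R$. On its special fiber, $dh/h$ vanishes exactly where $s=0$.

Locally on $\fB$ we can write $h=ab^{p}$, with $a$ a unit and $b$ a rational function. Consider the double covering of the relative projective line with the two charts
\[
y^{2}=1-ax^{p},\qquad y_{1}^{2}=x_{1}^{p+1}-ax_{1}\qquad(x_{1}=1/x,\ y_{1}=y/x^{g+1}).
\]
Glue these coverings so that $y$ and $z=x/b$ are independent of the choice of $a$ and $b$. We get a flat projective curve $\mathfrak{Z}\to\fB$. Over $\fB_{K}$ it is a smooth curve $X$ of genus $g$. Its geometric fibers in characteristic $p$ are integral cuspidal rational curves.

The morphism $\mathfrak{Z}\to\fB$ is smooth along $x_{1}=0$. In characteristic $p$, the differential of $y^{2}-1+ax^{p}$ is $2y\,dy+x^{p}\,da$, and $da/a=dh/h$. Hence $\mathfrak{Z}$ is smooth over $R$ outside the finite set $\Gamma$ of points of the special fiber with $y=s=0$. Near $\Gamma$ we may take $a=h$ and $b=1$, and the equation becomes
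\[
(y-s)(y+s)=h\,(1-z^{p}).
\]
Put $u=(y-s)/h$, $v=y+s$, and $F_{j}=\prod_{i=1}^{j}(1-\zeta^{i}z)$ for $0\leq j\leq p$. Since $s$ is an \'etale coordinate on $\fB$ near the image of $\Gamma$, the functions $u,v,z$ define an \'etale morphism from a neighborhood of $\Gamma$ in $\mathfrak{Z}$ to
\[
\mathfrak{N}=\Spec R[u,v,z]/(uv-F_{p}).
\]

Let $W_{i}\subset\mathfrak{Z}$ be the closure of the rational section $y=s$, $z=\zeta^{-i}$. Let $\mathcal{I}_{j}$ be the ideal of the reduced divisor $W_{1}\cup\dots\cup W_{j}$. It is invertible outside $\Gamma$, where $\mathfrak{Z}$ is regular, and it equals $(u,F_{j})$ near $\Gamma$. Let $\mathfrak{X}$ be the blow-up of $\mathfrak{Z}$ in $\mathcal{I}_{1}\cdots\mathcal{I}_{p-1}$. It is projective over $R$ and agrees with $\mathfrak{Z}$ outside $\Gamma$.

To check that $\mathfrak{X}$ is smooth, we may instead blow up $\prod_{j=1}^{p-1}(u,F_{j})$ in $\mathfrak{N}$. At each point of that blow-up, one of $u/F_{j}$ and $F_{j}/u$ is regular for every $j$. As $F_{j}$ divides $F_{j+1}$, the blow-up is covered by the spectra of the rings
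\[
O(\mathfrak{N})\bigl[\,u/F_{i}\ (0\leq i<j),\ F_{i}/u\ (j\leq i\leq p)\,\bigr],\qquad1\leq j\leq p.
\]
Put $\lambda=u/F_{j-1}$ and $\mu=F_{j}/u$. Then $z=\zeta^{-j}(1-\lambda\mu)$. The elements $u$, $v$ and all the adjoined fractions are products of $\lambda$ or $\mu$ with polynomials in $z$. So the $j$-th ring is the polynomial ring $R[\lambda,\mu]$. This proves assertion 1.

Over $O_{\fB,\xi}$, the scheme $\mathfrak{Z}$ is a regular flat projective curve with geometrically integral fibers. Its $\mathrm{Pic}^{0}$ is therefore the N\'eron model of the Jacobian \cite[9.5, Theorem 1]{BLR}. The special fiber of this model is affine, because the curve is geometrically rational over $\xi$. This proves assertion 2. Finally, the geometric special fiber of $\mathfrak{X}$ contains rational curves, whereas every morphism from $\PP^{1}$ to a hyperbolic polycurve over a field is constant. This proves assertion 3.
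\end{proof}

\section{An application to zeta functions}\label{application}

In this section, we deduce from Theorem \ref{proper} that a proper hyperbolic polycurve is determined up to finite ambiguity by its Galois representations, or by its numbers of points over finite fields.

\begin{cor}\label{zeta}
Let $K$ be a field finitely generated over $\Q$, and $Y$ a proper smooth variety over $K$.
\begin{enumerate}
\item Fix a prime $\ell$. Up to isomorphism, there are only finitely many proper hyperbolic polycurves $X$ over $K$ such that, for every $i$, the $G_{K}$-modules $H^{i}(X_{\Kb},\Ql)$ and $H^{i}(Y_{\Kb},\Ql)$ have isomorphic semisimplifications.
\item Assume that $K$ is a number field. Up to isomorphism, there are only finitely many proper hyperbolic polycurves $X$ over $K$ such that the reductions of $X$ and $Y$ have the same number of rational points at all the places in a set of density $1$. This set may depend on $X$.
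\end{enumerate}
\end{cor}

\begin{proof}
Choose $S$ as in Section \ref{global} such that $\ell$ is invertible on $S$ and $Y$ has a proper smooth model over $S$. Every $X$ as in assertion 1 is cohomologically unramified over $S$ and satisfies $\chi(X)=\chi(Y)$. So Theorem \ref{proper} applies.

Let $X$ be as in assertion 2. By the Lefschetz trace formula and the Chebotarev density theorem, the virtual representations $\sum(-1)^{i}[H^{i}(X_{\Kb},\Ql)]$ and $\sum(-1)^{i}[H^{i}(Y_{\Kb},\Ql)]$ have the same character. Hence they are equal. By the Weil conjectures, the irreducible constituents of $H^{i}$ have weight $i$ at almost all places. Thus the equality holds in each degree separately, and assertion 1 applies.
\end{proof}

\begin{rem}
Sawada proved the finiteness of hyperbolic polycurves with a prescribed arithmetic fundamental group, and Nagamachi and Takamatsu gave a second proof for proper polycurves over finitely generated fields (see \cite[Corollary 4.1 and Remark 4.2]{NT}). In characteristic $0$, a hyperbolic polycurve is an \'etale $K(\pi,1)$, so its fundamental group over $G_{K}$ determines its cohomology. Corollary \ref{zeta}.1 therefore strengthens \cite[Corollary 4.1]{NT}.
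\end{rem}

\end{document}
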